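\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Lq}[1]{\mathcal{L}_q(#1)}
\newcommand{\GL}{\mathrm{GL}_n(\F_q)}
\newcommand{\sh}{\triangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\Prob}{\operatorname{\mathsf{Pr}}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem*{mainthm*}{Theorem \ref{thm:density} (restated)}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title{Thresholds in the Lattice of Subspaces, without Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a family of $k$-dimensional subspaces of $(\F_q)^n$, let $\sh S$ be its shadow, and let $\mu$ denote density. Rossman used the spectrum of the Grassmann graph to prove a sharp form of the implication
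\[
  \mu_k(S) = \frac{1}{1+z}
  \quad\Longrightarrow\quad
  \mu_{k-1}(\sh S) \ge \frac{1}{1+z/q}.
\]
We give a one-page counting proof of the sharp form. The spectrum is replaced by the inequality $(s-t)^2 \ge 0$, where $s$ and $t$ count the members of $S$ in the two halves of a randomly placed configuration of subspaces.
\end{abstract}

\section{Introduction}

Write $\Lq{n}$ for the set of linear subspaces of $(\F_q)^n$ and $\Lq{n,k}$ for those of dimension $k$. The {\em density} of a family $S$ in dimension $k$ is $\mu_k(S) := |S \cap \Lq{n,k}|/|\Lq{n,k}|$. The {\em shadow} of $S \subseteq \Lq{n,k}$ is
\[
  \sh S := \{B \in \Lq{n,k-1} : B \subset A \text{ for some } A \in S\}.
\]
How much denser than $S$ must its shadow be? Rossman \cite{rossman} gave the following answer.

\begin{thm}[Rossman]\label{thm:density}
Let $1 \le k \le n$, and let $S \subseteq \Lq{n,k}$ have density $(1+z)^{-1}$ with $0 \le z < \infty$. Then
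\[
  \mu_{k-1}(\sh S)
  \ge \left(1+\frac{q(q^{k-1}-1)(q^{n-k}-1)}{(q^k-1)(q^{n-k+1}-1)}\cdot z\right)^{-1}
  \ge \left(1+\frac{z}{q}\right)^{-1}.
\]
\end{thm}

He deduced that every {\em ideal} in $\Lq{n}$, meaning every family closed under taking subspaces, has a sharp threshold.

\begin{thm}[Rossman]\label{thm:main}
Let $Q$ be an ideal in $\Lq{n}$, and let $1 \le k \le n-1$ and $0<\eps<1$. If $\mu_k(Q) = (1+z)^{-1}$, then
\[
  \mu_{k-1}(Q) \ge (1+z/q)^{-1} \quad\text{ and }\quad \mu_{k+1}(Q) \le (1+qz)^{-1}.
\]
If $\mu_k(Q) \le 1-\eps$, then $\mu_\ell(Q) \le \eps$ whenever $k + 2\log_q(1/\eps) \le \ell \le n$.
\end{thm}

This note proves Theorem \ref{thm:density}, with its exact constant, by counting pairs of subspaces. Among pairs of $k$-dimensional subspaces that meet in dimension $k-d$, let $p_d$ be the fraction whose first member lies in $S$ and whose second does not. A union bound along a path gives $p_d \le d\,p_1$. We show that in fact
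\[
  p_d \le \left(1 + q^{-1} + \dots + q^{-(d-1)}\right) p_1.
\]
The theorem follows because two independent subspaces detect the density of $S$, while $p_1$ is bounded in terms of the shadow.

We review the spectral proofs and the sources of our argument in \S\ref{sec:earlier}. The proof itself is in \S\ref{sec:main} and relies on none of the cited work. In \S\ref{sec:tightness} we read off when equality holds, and in \S\ref{sec:threshold} we derive Theorem \ref{thm:main}.

\section{Spectral Proofs of the Shadow Bound}\label{sec:earlier}

Rossman estimates the number of edges leaving $S$ in the Grassmann graph from both sides. His upper bound comes from the Cauchy-Schwarz inequality. His lower bound comes from the Expander Mixing Lemma \cite{alon-chung} and the eigenvalues of the graph, which he quotes from \cite{bcn}. This covers $2 \le k \le n-2$, and a separate duality argument handles $k=n-1$. (The $q$-Kruskal-Katona Theorem of Chowdhury and Patk\'os \cite{cp} does not involve $n$, and it is weaker than Theorem \ref{thm:density} in an intermediate range of densities.)

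The shortest earlier route we know can be assembled from standard tools. By Tanner's bound \cite{tanner}, $\mu_{k-1}(\sh S) \ge (1+\rho^2 z)^{-1}$, where $\rho$ is the normalized second singular value of the inclusion matrix between dimensions $k-1$ and $k$. One then finds $\rho$ by induction on $k$, using Stanley's commutation relation for the up and down operators \cite{stanley}. See \cite{ddfh} and \cite[Appendix H]{dlw} for arguments of this type. This route has to replace a statement about one set by an operator bound for all real functions, and it has to prove that bound in every lower dimension as well.

The proof below needs neither step. It has no matrices, operators or Gaussian binomial coefficients, and its key lemma only counts members of the given set $S$. All $1 \le k \le n-1$ are treated together.

\subsection{Sources of the new argument}

Three ingredients are borrowed.
\begin{itemize}
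\item
The method of Lemma \ref{la:monotone} is Enflo's \cite{enflo} (see also \cite{kmow}). To rule out embeddings into Hilbert space, he averaged a quadratic inequality over copies of a ``double simplex'' and iterated over scales. The bound on the second eigenvalue of a distance-regular graph containing a quadrangle \cite[Theorem 4.4.3]{bcn} is in a similar spirit.
\item
The configuration in Lemma \ref{la:config} comes from Andr\'e's construction of translation planes \cite{andre}. It is a hyper-regulus with a switching set \cite{ostrom}, and for $d=2$ it is a regulus with its opposite.
\item
The Cauchy-Schwarz step (\ref{eq:upper}) is Rossman's upper bound, which we reprove.
\end{itemize}
Our contribution is the observation that Enflo's averaging, applied to Andr\'e's configuration, gives the matching lower bound with the exact constant. We have not seen this combination elsewhere.

\section{Proof of Theorem \ref{thm:density}}\label{sec:main}

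Fix $1 \le k \le n-1$ and $S \subseteq \Lq{n,k}$. All random choices are uniform.

\begin{df}
The {\em distance} between $A,A' \in \Lq{n,k}$ is $\dist(A,A') := k - \dim(A \cap A')$. For $0 \le d \le \min(k,n-k)$, let
\[
  p_d := \Prob[\,A \in S \text{ and } A' \notin S\,],
\]
where $(A,A')$ is a random ordered pair at distance $d$. In particular, $p_0=0$.
\end{df}

The group $\GL$ is transitive on ordered pairs at distance $d$: extend a basis of $A \cap A'$ to bases of $A$ and of $A'$, and extend their union to a basis of $(\F_q)^n$. So if a random pair has a $\GL$-invariant distribution, then it is uniform once its distance is given.

\begin{la}\label{la:config}
Let $2 \le d \le \min(k,n-k)$ and $m := \frac{q^d-1}{q-1}$. There are two families $\mathcal X, \mathcal Y \subseteq \Lq{n,k}$, each of size $m$, such that distinct members of the same family are at distance $d$ and members of different families are at distance $d-1$.
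\end{la}

\begin{proof}
Let $K := \F_{q^d}$. Since $k+d \le n$, we may view $K \times K \times C$ as a subspace of $(\F_q)^n$, where $C := (\F_q)^{k-d}$. The homomorphism $u \mapsto u^{q-1}$ of $K^\times$ has kernel $\F_q^\times$, so its image $\Gamma$ has $m$ elements. Take for $\mathcal X$ and $\mathcal Y$ the $k$-dimensional subspaces
\[
  X_a := \{(u,au) : u \in K\} \times C
  \quad\text{ and }\quad
  Y_a := \{(u,au^q) : u \in K\} \times C
  \qquad (a \in \Gamma).
\]
For $a \ne b$, we have $X_a \cap X_b = Y_a \cap Y_b = C$. For all $a,b \in \Gamma$, the equation $au = bu^q$ has exactly $q$ solutions, namely $0$ and the $q-1$ solutions of $u^{q-1} = a/b$. Hence $\dim(X_a \cap Y_b) = k-d+1$.
\end{proof}

\begin{la}\label{la:monotone}
For all $0 \le d \le \min(k,n-k)$,
\[
  p_d \le \frac{1-q^{-d}}{1-q^{-1}} \cdot p_1.
\]
\end{la}

\begin{proof}
Equality holds for $d \le 1$. For $d \ge 2$, move the families of Lemma \ref{la:config} by a random $g \in \GL$, and let $s := |S \cap g\mathcal X|$ and $t := |S \cap g\mathcal Y|$. Count the ordered pairs with first member in $S$ and second member outside $S$, first across the two families and then within them. The difference of the two counts is
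\[
  \big[s(m-t) + t(m-s)\big] - \big[s(m-s) + t(m-t)\big] = (s-t)^2.
\]
There are $2m^2$ ordered pairs across, at distance $d-1$, and $2m(m-1)$ within, at distance $d$. Taking expectations gives $2m^2\, p_{d-1} - 2m(m-1)\,p_d \ge 0$. Thus
\[
  p_d \le \frac{m}{m-1}\cdot p_{d-1} = \frac{1-q^{-d}}{1-q^{-(d-1)}}\cdot p_{d-1},
\]
and these ratios telescope.
\end{proof}

It remains to apply this to two random pairs.

\begin{mainthm*}
Let $1 \le k \le n$, and let $S \subseteq \Lq{n,k}$ have density $(1+z)^{-1}$ with $0 \le z < \infty$. Then
\[
  \mu_{k-1}(\sh S)
  \ge \left(1+\frac{q(q^{k-1}-1)(q^{n-k}-1)}{(q^k-1)(q^{n-k+1}-1)}\cdot z\right)^{-1}
  \ge \left(1+\frac{z}{q}\right)^{-1}.
\]
\end{mainthm*}

\begin{proof}
Put $\alpha := \mu_k(S)$ and $\beta := \mu_{k-1}(\sh S)$, both of which are positive. If $k=n$ then $\beta=1$, so assume $k<n$.

First choose $A,A' \in \Lq{n,k}$ independently. At distance $d$, the number of vectors in $A \setminus A'$ is $q^k(1-q^{-d})$. Each of the $q^k-1$ nonzero vectors of $A$ lies outside $A'$ with probability $\frac{q^n-q^k}{q^n-1}$. So Lemma \ref{la:monotone} gives
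\begin{equation}\label{eq:lower}
  \alpha(1-\alpha)
  = \E\big[p_{\dist(A,A')}\big]
  \le \frac{\E|A \setminus A'|}{q^k-q^{k-1}}\cdot p_1
  = \frac{q^k-1}{q^k-q^{k-1}}\cdot\frac{q^n-q^k}{q^n-1}\cdot p_1.
\end{equation}

Next choose $B \in \Lq{n,k-1}$, and then choose $A,A' \in \Lq{n,k}$ independently among the subspaces containing $B$. Since $A'$ is spanned by $B$ and a random vector outside $B$, the distance is $1$ with probability $\frac{q^n-q^k}{q^n-q^{k-1}}$ and is $0$ otherwise. The quantity $\sigma := \Prob[A \in S \mid B]$ has mean $\alpha$ and vanishes unless $B \in \sh S$, so $\alpha^2 \le \beta\, \E[\sigma^2]$ by Cauchy-Schwarz. Computing $\Prob[A \in S \text{ and } A' \notin S]$ in two ways, we get
\begin{equation}\label{eq:upper}
  \frac{q^n-q^k}{q^n-q^{k-1}}\cdot p_1 = \E[\sigma(1-\sigma)] \le \alpha - \frac{\alpha^2}{\beta}.
\end{equation}

Eliminating $p_1$ from (\ref{eq:lower}) and (\ref{eq:upper}) yields
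\[
  \gamma\,\alpha(1-\alpha) \le \alpha - \frac{\alpha^2}{\beta},
  \qquad\text{where}\quad
  \gamma := \frac{(q^k-q^{k-1})(q^n-1)}{(q^k-1)(q^n-q^{k-1})}.
\]
After division by $\alpha^2$, this reads $1/\beta \le 1 + (1-\gamma)z$. Both inequalities of the theorem follow, because
\[
  1-\gamma
  = \frac{(q^{k-1}-1)(q^n-q^k)}{(q^k-1)(q^n-q^{k-1})}
  = q \cdot \frac{q^{k-1}-1}{q^k-1} \cdot \frac{q^{n-k}-1}{q^{n-k+1}-1}
\]
and each of the last two fractions lies between $0$ and $1/q$.
\end{proof}

\section{Tightness of the result}\label{sec:tightness}

Let $1 \le k \le n-1$. The proof makes only two estimates, and every distance occurs with positive probability in (\ref{eq:lower}). Hence a nonempty $S$ attains the first bound of Theorem \ref{thm:density} if and only if
\begin{itemize}
\item[(i)] $p_d/(1-q^{-d})$ is the same for all $d \ge 1$ (equivalently, $S$ has equally many members in $g\mathcal X$ and $g\mathcal Y$ for every $d \ge 2$ and every $g$), and
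\item[(ii)] all members of $\sh S$ lie in equally many members of $S$.
\end{itemize}
The two extremal families found in \cite{rossman} are easy to check this way.
\begin{itemize}
\item
Let $S$ consist of the subspaces avoiding a fixed nonzero vector. By symmetry we may instead fix the pair and choose the vector at random, so $p_d = (q^k-q^{k-d})/(q^n-1)$.
\item
Let $S$ consist of the subspaces inside a fixed hyperplane. Choosing the hyperplane at random gives $p_d = (q^{n-k}-q^{n-k-d})/(q^n-1)$.
\end{itemize}
Both satisfy (i). They satisfy (ii) because the stabilizer of the vector or hyperplane is transitive on $\sh S$. In particular, the constant in Lemma \ref{la:monotone} is best possible for every $d$.

\section{Application to thresholds}\label{sec:threshold}

For completeness, we include the deduction of the threshold theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $z_j \in [0,\infty]$ by $\mu_j(Q) = (1+z_j)^{-1}$. We claim that $z_j \ge q z_{j-1}$ for $1 \le j \le n$. This is trivial if $z_j = \infty$. Otherwise it is Theorem \ref{thm:density} applied to $Q \cap \Lq{n,j}$, whose shadow lies in $Q$. The cases $j=k$ and $j=k+1$ give the first assertion.

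If $\mu_k(Q) \le 1-\eps$, then $z_k \ge \eps$. For $\ell \ge k + 2\log_q(1/\eps)$ we therefore have $z_\ell \ge q^{\ell-k}\eps \ge 1/\eps$, and so $\mu_\ell(Q) \le \eps$.
\end{proof}

\end{document}
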